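\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\msc}{\mu_{sc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Matrix Entries of Rough Functions]{On Fluctuations of Matrix Entries of Rough Functions of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Rourke, Renfrew, and Soshnikov found the limiting fluctuations of the entries of $f(X_N)$ for a Wigner matrix $X_N$ with bounded fourth moments and $f$ in the Sobolev space $\mathcal H_s$, $s>3$. We prove their theorem for all $s>1/2$, with fewer conditions on the entries, and show that it fails for a continuous function in $\mathcal H_{1/2}$. Every bounded function of finite $p$-variation, $p<2$, is admissible as well. The convergence is uniform over the unit ball of this class, and the range $p<2$ is optimal. The case $p=1$ answers a question of Erd\H{o}s and Schr\"oder on tightness.
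\end{abstract}

\maketitle

\section{\bf Introduction and Formulation of Main Results}

Consider an $N\times N$ Hermitian random matrix $X_N=N^{-1/2}W_N$. The entries $W_{jk}$, $j\le k$, of $W_N$ are independent and centered, their laws may depend on $j,k,N$, and
\begin{equation}\label{model}
\E|W_{jk}|^2=1\ \ (j\ne k),\quad m_4:=\sup_{j\ne k,\,N}\E|W_{jk}|^4<\infty,\quad \sigma_1^2:=\sup_{j,N}\E W_{jj}^2<\infty .
\end{equation}
Any other off-diagonal variance reduces to this one by scaling. We speak of the \emph{real case} if all entries are real, and of the \emph{complex case} if $\E W_{jk}^2=0$ for $j\ne k$. We put $\varkappa=2$ in the real case and $\varkappa=1$ in the complex case.

Write $\mu(f)=\int f\,d\mu$. The empirical distribution of the eigenvalues of $X_N$ converges weakly in probability to the semicircle law $\msc$, with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. The Stieltjes transform $g(z)=\int(z-u)^{-1}\msc(du)$ satisfies
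\begin{equation}\label{geq}
g(z)+1/g(z)=z,\qquad |g(z)|<1,\qquad z\in\C\setminus\R .
\end{equation}

Our subject is the regularity of $f$ needed for a limit theorem for the entries of $f(X_N)$. Such theorems were proved by Lytova and Pastur for Gaussian matrices \cite{LP}, and by Pizzo, Renfrew, and Soshnikov \cite{PRS} and Lytova and Pastur \cite{LP2} for i.i.d.\ entries. O'Rourke, Renfrew, and Soshnikov \cite{ORS} treated non-identically distributed entries. They fix $m\ge1$ and impose two conditions on each row $1\le i\le m$:
\begin{itemize}
\item[$(A_1)$] $N^{-1}\sum_{j\ne i}\E\big(|W_{ij}|^4\,1_{\{|W_{ij}|\ge\epsilon N^{1/4}\}}\big)\to0$ for every $\epsilon>0$;
\item[$(A_2)$] the limit $m_4(i)=\lim_{N\to\infty}N^{-1}\sum_{j\ne i}\E|W_{ij}|^4$ exists.
\end{itemize}
To describe the limit, let $\kappa_4(i)=m_4(i)-1-\varkappa$ and
\begin{gather*}
\alpha(f)=\int xf(x)\,\msc(dx),\qquad \beta(f)=\int(x^2-1)f(x)\,\msc(dx),\\
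d(f_1,f_2)=\msc(f_1f_2)-\msc(f_1)\msc(f_2)-\alpha(f_1)\alpha(f_2).
\end{gather*}
Let $\mathcal G_{ij}$, $1\le i\le j\le m$, be independent centered Gaussian processes, indexed by real $f\in L^2(\msc)$, as follows. On the diagonal,
\[
\E\,\mathcal G_{ii}(f_1)\mathcal G_{ii}(f_2)=\varkappa\,d(f_1,f_2)+\kappa_4(i)\beta(f_1)\beta(f_2).
\]
For $i<j$, the process $\mathcal G_{ij}$ is real with covariance $d$ in the real case. In the complex case it has independent real and imaginary parts, each with covariance $d/2$. Finally, $\mathcal H_s$ is the space of real functions with
\[
\|f\|_s^2=\int_\R(1+2|k|)^{2s}|\hat f(k)|^2\,dk<\infty .
\]
For $s>1/2$ we always take the continuous representative.

\begin{theorem}[Theorem 1.3 in \cite{ORS}]\label{thm:ors}
Consider the real case, or the complex case with independent real and imaginary parts. Assume $(A_1)$ and $(A_2)$ for $1\le i\le m$, and assume that for every $\epsilon>0$
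\begin{equation}\label{lind}
\frac1{N^2}\sum_{j<k}\E\big(|W_{jk}|^41_{\{|W_{jk}|\ge\epsilon\sqrt N\}}\big)+\frac1N\sum_j\E\big(W_{jj}^21_{\{|W_{jj}|\ge\epsilon\sqrt N\}}\big)\to0 .
\end{equation}
If $f\in\mathcal H_s$ with $s>3$, then the variables
\[
\sqrt N\big(f(X_N)_{ij}-\E f(X_N)_{ij}\big)-\alpha(f)W_{ij},\qquad 1\le i\le j\le m,
\]
converge jointly in distribution to $\mathcal G_{ij}(f)$.
\end{theorem}

The same theorem of \cite{ORS} also gives $\E f(X_N)_{ij}=\delta_{ij}\msc(f)+O(1/N)$ for suitably decaying $f$, with six derivatives if $i\ne j$ and seven or eight if $i=j$.

The closest later work is by Erd\H{o}s and Schr\"oder \cite{ES}. Assuming that all moments of the entries are bounded, they proved the limit theorem for $f$ of bounded variation, with a rate, and allowed any real value of $\E W_{jk}^2$. Their result gives the finite-dimensional limits of the process obtained from the functions $f=1_{(-\infty,x]}$. They left the tightness of this process open \cite[end of Section 2]{ES}.

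Tightness for a related eigenvector process was proved by Bao, Pan, and Zhou \cite{BPZ}, for delocalized test vectors and entries with subexponential tails and four Gaussian moments. The statistics $\Tr f(X_N)A$ with $f\in\mathcal H_2$ are studied in \cite{CES}. For $\Tr f(X_N)$, which is a different problem, the regularity question is studied in \cite{SW,LS}. In \cite{LS} the range $s>1/2$ is reached for entries with smooth densities and $f$ supported in the bulk.

We now define our test functions. Let $\mathcal D_k$ be the partition of $J=[-2,2)$ into $2^k$ intervals $[a,b)$ of equal length. For a Borel function $f:\R\to\R$ let $\|f\|_\infty=\sup_\R|f|$, $\osc_If=\sup_If-\inf_If$, and
\begin{equation}\label{norm}
\omega_k(f)=\sum_{I\in\mathcal D_k}\osc_If,\qquad \|f\|_*=\|f\|_\infty+\sum_{k\ge0}(k+1)^22^{-k/2}\omega_k(f).
\end{equation}
Let $\mathcal F=\{f:\|f\|_*<\infty\}$. The $p$-variation of $f$ is
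\[
v_p(f)=\sup\Big\{\Big(\sum_r|f(x_r)-f(x_{r-1})|^p\Big)^{1/p}:\ -2\le x_0<\dots<x_n\le2\Big\},
\]
and $\mathcal B_p$ is the set of Borel functions with $\|f\|_\infty\le1$ and $v_p(f)\le1$.

By Lemma \ref{lem:class}, $\mathcal F$ contains $\mathcal H_s$ for every $s>1/2$, and every bounded Borel $f$ with $v_p(f)<\infty$ for some $p<2$. This covers bounded variation, and H\"older continuity of any exponent above $1/2$. It is clear from \eqref{norm} that $\mathcal F$ also contains the indicator of any Borel set whose boundary has upper box dimension less than $1/2$. No regularity is required outside $[-2,2]$.

Define $\Psi_N(f)=(\Psi_N(f)_{ij})_{1\le i\le j\le m}$ by
\[
\Psi_N(f)_{ij}=\sqrt N\big(f(X_N)_{ij}-\delta_{ij}\msc(f)\big)-\alpha(f)W_{ij}.
\]
We write $\ell^\infty(\mathcal B_p)$ for the space of bounded vector-valued functions on $\mathcal B_p$ with the supremum norm. Weak convergence and asymptotic tightness in this space are understood as in \cite[Chapter 1]{VW}.

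\begin{theorem}\label{thm:main}
Let $X_N$ satisfy \eqref{model}, and fix $m\ge1$.

(i) Consider the real or the complex case, and assume $(A_1)$ and $(A_2)$ for $1\le i\le m$. Then $(\Psi_N(f))_{f\in\mathcal F}$ converges to $(\mathcal G(f))_{f\in\mathcal F}$ in finite-dimensional distributions. Along any subsequence on which $(W_{ij})_{i,j\le m}$ converges in distribution, the convergence is joint and the two limits are independent. These assertions remain true if $\delta_{ij}\msc(f)$ is replaced by $\E f(X_N)_{ij}$.

(ii) For $1\le p<2$, the sequence $\Psi_N$ is asymptotically tight in $\ell^\infty(\mathcal B_p)$. Under the assumptions of (i), it converges weakly in $\ell^\infty(\mathcal B_p)$ to a tight version of $\mathcal G$.

(iii) For all $N$, all $1\le i,j\le N$, and all $f\in\mathcal F$,
\[
\E\big|f(X_N)_{ij}-\delta_{ij}\msc(f)\big|^2\le\frac{C(m_4,\sigma_1)}N\,\|f\|_*^2 .
\]

(iv) If $f$ is bounded and Borel, and has an absolutely continuous derivative on $[-3,3]$, then for all $N$ and all $1\le i,j\le N$,
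\[
\big|\E f(X_N)_{ij}-\delta_{ij}\msc(f)\big|\le\frac{C(m_4,\sigma_1)}N\Big(\|f\|_\infty+\int_{-3}^3|f''(x)|\,dx\Big).
\]
\end{theorem}

Thus Theorem \ref{thm:ors} holds for $s>1/2$ and without \eqref{lind}, and two derivatives suffice for the $O(1/N)$ estimates. Neither $s>1/2$ nor $p<2$ can be relaxed.

\begin{proposition}\label{prop:sharp}
(i) Let $W_{11}$ be uniform on $\{-\pi,\pi\}$, and let all other $W_{jk}$, $j\le k$, be uniform on $\{-1,1\}$. There is a bounded continuous $f\in\mathcal H_{1/2}$ such that $\sqrt N(f(X_N)_{11}-c_N)$ is not tight for any choice of constants $c_N$.

(ii) For every ensemble in Theorem \ref{thm:main}(i), $\Psi_N$ fails to converge weakly in $\ell^\infty(\mathcal B_2)$ to a tight version of $\mathcal G$.
\end{proposition}

\begin{remark}
Let $\lambda_l$ and $u_l$ be the eigenvalues and orthonormal eigenvectors of $X_N$. Since $1_{(-\infty,x]}\in\mathcal B_1$, Theorem \ref{thm:main}(ii) shows that
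\[
x\mapsto\sqrt N\Big(\sum_{l:\,\lambda_l\le x}|u_l(1)|^2-\msc((-\infty,x])\Big)
\]
is asymptotically tight in the uniform norm, with or without the correction by $W_{11}$. Only \eqref{model} is used, so the question of \cite{ES} has a positive answer for all the ensembles considered there. In particular, the Kolmogorov distance between this spectral measure and $\msc$ is $O(N^{-1/2})$ in probability. For general unit vectors, this rate was suggested by simulations in \cite{XB}.
\end{remark}

\begin{remark}
Proposition \ref{prop:sharp}(i) shows that $s>1/2$ is optimal for the class of ensembles in Theorem \ref{thm:ors}. It does not exclude weaker conditions for entries with smooth densities. We do not know whether Theorem \ref{thm:main}(i) holds for every fixed H\"older function of exponent at most $1/2$. Unlike \cite{ES}, we give no rate of convergence in distribution.
\end{remark}

The proof uses several known ideas. The reduction to quadratic forms by the Schur complement is taken from \cite{PRS,ORS}. Pleijel's formula \cite{Pl} was brought to this problem in \cite{ES}, at the suggestion of S.~Sodin. Descent in $\Im z$ by multiplicative steps comes from \cite{CMS,BKY}, and fluctuation averaging from \cite{EYY}. The threshold $p<2$ is the one found by Dudley \cite{Du} for empirical processes.

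The main step is Proposition \ref{prop:res}, an entrywise local law. Local laws under four moments are known \cite{GNT}, but those bounds involve truncation or powers of $\log N$. We need a bound with no loss when $\Im z$ is of order one, and with enough integrability to take a maximum over $\Re z$. We obtain it by collecting the heavy-tailed part of the error into one random variable that does not depend on $z$. What remains has a fourth moment of the right size, up to a power of $\log(1/\Im z)$.

Below, $C$ denotes a constant that depends only on $m_4$, $\sigma_1$, and the cardinality of the index set $T$ in use. We write $X$ for $X_N$ and identify scalars with multiples of the identity matrix. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{HS}$, and $\|Y\|_{L^q}=(\E\|Y\|^q)^{1/q}$.

Section \ref{sec:prelim} collects elementary tools, and Section \ref{sec:res} contains the resolvent estimates. Theorem \ref{thm:main} and Proposition \ref{prop:sharp} are proved in Sections \ref{sec:proof} and \ref{sec:sharp}. The Appendix states the result on quadratic forms that we quote from \cite{ORS}.

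\section{\bf Preliminary Results}\label{sec:prelim}

\begin{lemma}\label{lem:class}
If $1\le p<2$, then $\|f\|_*\le\|f\|_\infty+C_pv_p(f)$. If $1/2<s<1$, then $\|f\|_\infty+v_{1/s}(f)\le C_s\|f\|_s$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\omega_k(f)\le2^{k(1-1/p)}v_p(f)$, and the first claim follows. For the second, the bound on $\|f\|_\infty$ is the Sobolev embedding. For an interval $I$ put $e(I)=\iint_{I\times I}|f(x)-f(y)|^2|x-y|^{-1-2s}dx\,dy$. Then $e(\R)\le C_s\|f\|_s^2$, and the fractional Morrey inequality reads $(\osc_If)^2\le C_s|I|^{2s-1}e(I)$. With $p=1/s$, non-overlapping intervals $I\subset[-2,2]$ therefore satisfy
\[
\sum_I(\osc_If)^p\le C_s\sum_I|I|^{1-p/2}e(I)^{p/2}\le C_s4^{1-p/2}e(\R)^{p/2}.\qedhere
\]
\end{proof}

Let $z=x+\ii\eta$ with $\eta>0$. If $F(z)=\int(z-u)^{-1}\mu(du)$ for a probability measure $\mu$, then $\Im F(z)=-\eta\int|z-u|^{-2}\mu(du)$. Hence, for $\eta'\ge\eta$,
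\begin{equation}\label{stielt}
\begin{gathered}
|F'(z)|\le|F(z)|/\eta,\qquad \eta|F(z)|\le\eta'|F(x+\ii\eta')|,\\
|F(x+\ii\eta')-F(z)|\le(\eta'/\eta-1)\,|\Im F(z)|.
\end{gathered}
\end{equation}
The second inequality follows by integrating the first.

Put $R=R(z)=(z-X)^{-1}$ and $g_N=N^{-1}\Tr R$. For $T\subset\{1,\dots,N\}$, let $R_T$ and $X_T$ be the $T\times T$ blocks of $R$ and $X$. Let $R^{(T)}$ be the resolvent of the matrix obtained by deleting the rows and columns in $T$, extended by zeros, and let $g_N^{(T)}=N^{-1}\Tr R^{(T)}$. We omit the braces when $T=\{k\}$ or $T=\{k,l\}$.

\begin{lemma}\label{lem:det}
The function $\eta\mapsto\eta\|R_T(x+\ii\eta)\|$ is nondecreasing. Moreover,
\begin{equation}\label{minor}
\|R-R^{(T)}\|_{HS}\le\frac{|T|}\eta,\qquad|g_N-g_N^{(T)}|\le\frac{|T|}{N\eta},\qquad\|R^{(T)}\|_{HS}^2=\frac{N|\Im g_N^{(T)}|}\eta .
\end{equation}
\end{lemma}

\begin{proof}
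For every vector $v$ we have $\|Rv\|^2=\|R^*v\|^2=|\Im\langle v,Rv\rangle|/\eta$. Applied to the minor, this gives the last identity. For unit vectors $u,v$ supported in $T$ it gives $|\langle u,R^2v\rangle|\le\|R_T\|/\eta$. So $\|R_T'\|\le\|R_T\|/\eta$, which implies the monotonicity. Finally, $(R-R^{(k)})_{ab}=R_{ak}R_{kb}/R_{kk}$, so $R-R^{(k)}$ has rank one and norm $|\Im R_{kk}|/(\eta|R_{kk}|)\le1/\eta$. Deleting the indices of $T$ one at a time proves the two inequalities.
\end{proof}

For a matrix $A=(A_{ab})_{a,b\notin T}$ and $i,j\in T$, define
\begin{gather*}
Q_T[A]_{ij}=\sum_{a,b\notin T}X_{ia}A_{ab}X_{bj}-\frac{\delta_{ij}}N\Tr A,\\
Q^d_T[A]_{ij}=\delta_{ij}\sum_{a\notin T}\Big(|X_{ia}|^2-\frac1N\Big)A_{aa},\qquad Q_T^o[A]=Q_T[A]-Q^d_T[A].
\end{gather*}
Let $\E_T$ denote expectation conditional on $(X_{ab})_{a,b\notin T}$.

\begin{lemma}\label{lem:qf}
If $A$ is a function of $(X_{ab})_{a,b\notin T}$, then $\E_TQ_T[A]=0$ and
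\[
\E_T\|Q^d_T[A]\|^2\le\frac C{N^2}\sum_a|A_{aa}|^2,\qquad\E_T\|Q^o_T[A]\|^4\le\frac C{N^4}\|A\|_{HS}^4 .
\]
In particular, $\E_T\|Q_T[A]\|^2\le CN^{-2}\|A\|_{HS}^2$.
\end{lemma}

\begin{proof}
We may take $A$ deterministic. The mean and the first bound follow from independence. For martingale differences $Y_a$, the inequalities of Burkholder and Minkowski give $\|\sum Y_a\|_{L^4}^2\le C\sum\|Y_a\|_{L^4}^2$. Using this twice,
\[
\Big\|\sum_aX_{ia}\sum_{b<a}A_{ab}X_{bi}\Big\|_{L^4}^2\le\frac CN\sum_a\Big\|\sum_{b<a}A_{ab}X_{bi}\Big\|_{L^4}^2\le\frac C{N^2}\|A\|_{HS}^2 .
\]
The terms with $b>a$ are treated in the reverse order. For $i\ne j$ the families $(X_{ia})_{a\notin T}$ and $(X_{bj})_{b\notin T}$ are independent, and the same computation applies to the full double sum.
\end{proof}

The last tool is a form of Pleijel's formula. Let $I$ be an interval with endpoints $a<b$ and length $h$, and let $0<\delta\le h$. Denote by $\Gamma_{I,\delta}$ the part of the positively oriented boundary of $\{a\le\Re z\le b,\ |\Im z|\le h\}$ on which $|\Im z|\ge\delta$. Put
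\[
\chi_{I,\delta}(u)=\frac1{2\pi\ii}\int_{\Gamma_{I,\delta}}\frac{dz}{z-u},\qquad u\in\R .
\]

\begin{lemma}\label{lem:pl}
The function $\chi_{I,\delta}$ is real and bounded by $2$, and it tends to $1_I$ on $\R\setminus\{a,b\}$ as $\delta\to0$. For a probability measure $\mu$ with Stieltjes transform $F$,
\[
|\mu(I)-\mu(\chi_{I,\delta})|\le C\delta\big(|F(a+\ii\delta)|+|F(b+\ii\delta)|\big).
\]
\end{lemma}

\begin{proof}
By Cauchy's formula,
\[
1_I(u)-\chi_{I,\delta}(u)=\frac1\pi\Big(\arctan\frac\delta{b-u}-\arctan\frac\delta{a-u}\Big).
\]
At $u=a,b$ this holds with $\arctan(\delta/0)$ read as the appropriate one-sided limit $\pm\pi/2$. For all real $y$ we have $|\arctan(\delta/y)-\delta y/(y^2+\delta^2)|\le C\delta^2/(y^2+\delta^2)$. With $y=b-u$, the $\mu$-integrals of $\delta y/(y^2+\delta^2)$ and $\delta^2/(y^2+\delta^2)$ are $\delta\Re F(b+\ii\delta)$ and $\delta|\Im F(b+\ii\delta)|$. The same holds at $a$.
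\end{proof}

\section{\bf Mathematical Expectation and Moments of Resolvent Entries}\label{sec:res}

Let
\[
\mathcal S=\{z=x+\ii\eta:\ |x|\le3,\ 0<\eta\le17\},\qquad\ell=\ell(\eta)=\log(100/\eta).
\]
We abbreviate $Q_T=Q_T[R^{(T)}(z)]$. By Lemma \ref{lem:qf} and $\|R^{(T)}\|\le1/\eta$,
\begin{equation}\label{crude}
\|X_T\|_{L^2}+\|Q_T\|_{L^2}\le\frac C{\sqrt N\,\eta},\qquad z\in\mathcal S .
\end{equation}

\begin{proposition}\label{prop:res}
Assume \eqref{model} and let $1\le|T|\le N/2$. There is a random variable $\xi\ge0$, not depending on $z$, with $\E\xi^2\le C/N$ and the following property. Put
\[
U(z)=\big(\min(1,\|R_T(z)-g(z)\|)-\xi\big)_+,\qquad\Omega=\{\xi\le1/2\}.
\]
Then for all $z\in\mathcal S$,
\begin{align}
\|U(z)\|_{L^4}&\le C\sqrt{\frac\ell{N\eta}},\label{R1}\\
\|1_\Omega(R_T-g)\|_{L^2}&\le C\ell^2\Big(\frac1{\sqrt{N\eta}}+\frac1{N\eta}\Big),\label{R2}\\
\E\big\|R_T-g-g^2(X_T+Q_T)\big\|&\le\frac{C\ell}{N\eta^{3/2}}.\label{R3}
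\end{align}
\end{proposition}

Note that $\P(\Omega^c)\le C/N$. The proof is divided into four lemmas. In all of them we assume
\begin{equation}\label{range}
z\in\mathcal S,\qquad N\eta\ge8|T| .
\end{equation}
The Schur complement formula gives
\begin{equation}\label{schur}
R_T=(w-Z_T)^{-1},\qquad w=z-g_N,\qquad Z_T=X_T+Q_T+g_N^{(T)}-g_N .
\end{equation}
Put $\Lambda=|g_N-g|$ and
\[
\Xi(z)=\Big\{\sup_{y\ge\eta}\Lambda(x+\ii y)\le\tfrac14\Big\},\qquad\Xi'(z)=\Big\{\sup_{y\ge\eta}\Lambda(x+\ii y)\le\tfrac12\Big\}.
\]
Both events increase with $\eta$. On $\Xi'(z)$, \eqref{geq} and \eqref{minor} give $1/2\le|w|\le C$ and $|g_N^{(T)}|\le2$.

Let $z_r=x+\ii2^r\eta$. Sums and maxima involving $z_r$ run over the integers $r\ge0$ with $z_r\in\mathcal S$. There are at most $C\ell$ of them. We also use the nondecreasing function $\psi(u)=\min(u,u^2)$, $u\ge0$. It satisfies $\psi(Ku)\le K^2\psi(u)$ for $K\ge1$, and hence $\psi(u+u')\le4\psi(u)+4\psi(u')$.

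\begin{lemma}\label{lem:exp}
On $\Xi'(z)$,
\begin{equation}\label{second}
\|R_T-w^{-1}-w^{-2}Z_T\|\le C\sum_r2^r\psi(\|Z_T(z_r)\|).
\end{equation}
Moreover,
\begin{equation}\label{first}
\E1_{\Xi'(z)}\|Z_T\|^2\le\frac C{N\eta},\qquad\E1_{\Xi'(z)}\|R_T-w^{-1}\|^2\le\frac C{N\eta^2}.
\end{equation}
\end{lemma}

\begin{proof}
Work on $\Xi'(z)$. Together with \eqref{second} we prove
\begin{equation}\label{maxr}
\|R_T-w^{-1}\|\le C\max_r2^r\|Z_T(z_r)\| .
\end{equation}
If $\|Z_T(z)\|\le1/4$, then $\|R_T(z)\|\le4$. Both bounds then follow from
\begin{equation}\label{ident}
R_T-w^{-1}=w^{-1}R_TZ_T,\qquad R_T-w^{-1}-w^{-2}Z_T=w^{-2}R_TZ_T^2 .
\end{equation}
Otherwise, take the largest $r$ with $z_r\in\mathcal S$ and $\|Z_T(z_r)\|>1/4$. Then $\|R_T(z_{r+1})\|\le4$, either by the previous case or because $\Im z_{r+1}>17$. Lemma \ref{lem:det} gives $\|R_T(z)\|\le8\cdot2^r$. Both bounds follow again, since $1\le4\|Z_T(z_r)\|$, $1\le16\psi(\|Z_T(z_r)\|)$, and $\|Z_T(z)\|\le4\psi(\|Z_T(z)\|)$.

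The event $\Xi'(z)$ is contained in $\{|g_N^{(T)}|\le2\}$, which is determined by the minor. So Lemma \ref{lem:qf} and \eqref{minor} give $\E1_{\Xi'(z)}\|Q_T\|^2\le C/(N\eta)$. The other terms of $Z_T$ contribute at most $C/N+C/(N\eta)^2$. This proves the first bound in \eqref{first}. By this bound and \eqref{maxr}, the second expectation in \eqref{first} is at most $C\sum_r4^r/(N2^r\eta)\le C/(N\eta^2)$.
\end{proof}

The next lemma isolates the heavy-tailed part of $Z_T$. Put
\[
\xi_T=\|X_T\|+\sum_{i\in T}\Big|\sum_{a\notin T}\Big(|X_{ia}|^2-\frac1N\Big)\Big| .
\]
This variable does not depend on $z$, and $\E\xi_T^2\le C/N$.

\begin{lemma}\label{lem:split}
There is a random variable $\zeta_T(z)\ge0$ such that
\[
1_{\Xi(z)}\psi(\|Z_T\|)\le C\psi(\xi_T)+\zeta_T(z),\qquad\|\zeta_T(z)\|_{L^2}\le\frac C{N\eta}.
\]
\end{lemma}

\begin{proof}
Let $c$ be the average of the numbers $R^{(T)}_{aa}$, $a\notin T$. Write
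\[
Z_T=\big(X_T+Q_T^d[c]\big)+Q_T^o[R^{(T)}]+P,\qquad P=Q^d_T[R^{(T)}-c]+g_N^{(T)}-g_N .
\]
On $\Xi(z)$ we have $|c|\le4$, so the first term has norm at most $4\xi_T$. The first claim therefore holds with $\zeta_T=C1_{\Xi(z)}(\|Q^o_T[R^{(T)}]\|^2+\|P\|)$.

Let $\Xi^{(T)}$ be the event that $|g_N^{(T)}-g|\le3/8$ at all points $x+\ii y$, $y\ge\eta$. It is determined by the minor. By \eqref{minor} and \eqref{range}, $\Xi(z)\subset\Xi^{(T)}\subset\Xi'(z)$. Lemma \ref{lem:qf} and \eqref{minor} give $\E1_{\Xi^{(T)}}\|Q^o_T[R^{(T)}]\|^4\le C/(N\eta)^2$.

Since the average minimizes the sum of squared deviations,
\[
\sum_{a\notin T}|R^{(T)}_{aa}-c|^2\le\sum_{a\notin T}|R^{(T)}_{aa}-w^{-1}|^2\le2\sum_{a=1}^N|R_{aa}-w^{-1}|^2+\frac{2|T|^2}{\eta^2}.
\]
By \eqref{first} for one-point sets, the expectation of the right side on $\Xi'(z)$ is at most $C/\eta^2$. Hence Lemma \ref{lem:qf} and \eqref{minor} give $\E1_{\Xi^{(T)}}\|P\|^2\le C/(N\eta)^2$.
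\end{proof}

We turn to the error in the equation for $g_N$,
\begin{equation}\label{D}
D(z)=|g_N^2-zg_N+1|=|w|\,|g_N-w^{-1}|=\Lambda\,|g_N-1/g| .
\end{equation}

\begin{lemma}\label{lem:D}
We have $\|1_{\Xi(z)}D(z)\|_{L^2}\le C\ell/(N\eta)$.
\end{lemma}

\begin{proof}
Averaging \eqref{second} over the sets $\{k\}$ shows that, on $\Xi(z)$,
\begin{equation}\label{Dsplit}
D(z)\le C\Big|\frac1N\sum_kZ_k(z)\Big|+C\sum_r\frac{2^r}N\sum_k\psi(|Z_k(z_r)|).
\end{equation}

Consider the first term. For $k\ne l$, the variable $Q_k^l=Q_k[R^{(kl)}]$ does not depend on row $l$, and $\E_kQ_k=\E_kQ_k^l=0$. Therefore
\[
\big|\E\,Q_k\overline{Q_l}\big|=\big|\E\,(Q_k-Q_k^l)\overline{(Q_l-Q_l^k)}\big|\le\frac C{(N\eta)^2},
\]
by Lemma \ref{lem:qf} and $\|R^{(k)}-R^{(kl)}\|_{HS}\le1/\eta$. Using \eqref{crude} for $k=l$, we get $\|N^{-1}\sum_kQ_k\|_{L^2}\le C/(N\eta)$. Also $\|N^{-1}\sum_kX_{kk}\|_{L^2}\le\sigma_1/N$ and $|g_N^{(k)}-g_N|\le1/(N\eta)$. So the first term of \eqref{Dsplit} has $L^2$ norm at most $C/(N\eta)$.

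For the second term we show that
\begin{equation}\label{sumxi}
\E\Big(\sum_k\psi(\xi_k)\Big)^2\le C .
\end{equation}
First, $\E\psi(\xi_k)^2\le\E\xi_k^2\le C/N$. For $k\ne l$ put $\tau=\big||X_{kl}|^2-1/N\big|$. Define $\xi_k'$ and $\xi_l'$ like $\xi_k$ and $\xi_l$, but without the summand $|X_{kl}|^2-1/N$. The variables $\xi_k',\xi_l',\tau$ are independent, with second moments at most $C/N$, $C/N$, and $C/N^2$. Hence
\[
\E\,\psi(\xi_k)\psi(\xi_l)\le16\,\E\big((\xi_k')^2+\tau\big)\big((\xi_l')^2+\tau\big)\le C/N^2,
\]
and \eqref{sumxi} follows.

By \eqref{sumxi} and Lemma \ref{lem:split} at $z_r$, the $r$-th summand in \eqref{Dsplit}, multiplied by $1_{\Xi(z)}$, has $L^2$ norm at most $C2^r(N^{-1}+(N2^r\eta)^{-1})\le C/(N\eta)$. There are at most $C\ell$ summands.
\end{proof}

\begin{lemma}\label{lem:cont}
There is a random variable $S=S(z)\ge0$ with $\|S\|_{L^4}\le C\sqrt{\ell/(N\eta)}$ such that, if $S\le1/8$, then $\Xi(z)$ occurs, $\Lambda(z)\le S$, and $D(z)\le S^2$.
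\end{lemma}

\begin{proof}
Let $\theta=21/20$ and $y_r=x+\ii\theta^r\eta$. Let $L\ge0$ be the first index with $\Im y_L\ge16$, so that $y_L\in\mathcal S$. Put
\[
S=\sum_{r=0}^L1_{\Xi(y_r)}\sqrt{D(y_r)} .
\]
The moment bound follows from Lemma \ref{lem:D} by summing a geometric series. Suppose that $S\le1/8$. We prove by downward induction on $r$ that
\begin{equation}\label{ind}
\Xi(y_r)\text{ occurs}\quad\text{and}\quad\Lambda(y_r)\le\sum_{l=r}^L\sqrt{D(y_l)} .
\end{equation}
Note that \eqref{ind} implies $\Lambda(y_r)\le S\le1/8$. The case $r=0$ gives the lemma.

Since $1/g=z-g$, and $g_N$ and $g$ have negative imaginary parts,
\begin{equation}\label{other}
|g_N-1/g|\ge\Im z+|\Im g_N|+|\Im g|
\end{equation}
throughout the upper half-plane. At heights at least $16$ we have $\Lambda\le1/8$, so $\Xi(y_L)$ occurs. By \eqref{D} and \eqref{other}, $D(y_L)\ge16\Lambda(y_L)\ge\Lambda(y_L)^2$. This proves \eqref{ind} for $r=L$.

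Assume \eqref{ind} for some $r\ge1$. Then $|g_N(y_r)|\le9/8$. By \eqref{stielt}, every $y$ on the segment from $y_{r-1}$ to $y_r$ satisfies
\[
\Lambda(y)\le\Lambda(y_r)+(\theta-1)\theta\big(|g_N(y_r)|+|g(y_r)|\big)\le\frac18+\frac{21}{400}\cdot\frac{17}8<\frac14 .
\]
Thus $\Xi(y_{r-1})$ occurs. If $\Lambda\le\sqrt D$ at $y_{r-1}$, the step is complete. If not, \eqref{D} and \eqref{other} give $|\Im g_N|+|\Im g|\le\sqrt D$ at $y_{r-1}$. The last inequality of \eqref{stielt} then yields $\Lambda(y_{r-1})\le\Lambda(y_r)+\sqrt{D(y_{r-1})}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
We take $\xi=C_0\xi_T$ with a large constant $C_0$. Since $U\le1$, it suffices to prove \eqref{R1} under \eqref{range}. Let $\mathcal A=\{S\le1/8\}$. On $\mathcal A$,
\begin{equation}\label{wg}
|w^{-1}-g|=|g|\Lambda/|w|\le2\Lambda\le2S .
\end{equation}
If in addition $\|Z_T\|\le1/4$, then $\|R_T-w^{-1}\|\le8\|Z_T\|$ by \eqref{ident}. So on the whole probability space
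\[
\min(1,\|R_T-g\|)\le8S+8\cdot1_{\Xi(z)}\min(1,\|Z_T\|)\le8S+C_0\xi_T+8\sqrt{\zeta_T}.
\]
Here we used $\min(1,u)^2\le\psi(u)\le u^2$ and Lemma \ref{lem:split}. This proves \eqref{R1}.

Next let $z\in\mathcal S$ be arbitrary, and work on $\Omega$. If $U(z)<1/2$, then $\|R_T(z)-g(z)\|\le\xi+U(z)<1$. Otherwise take the largest $r$ with $z_r\in\mathcal S$ and $U(z_r)\ge1/2$. Then $\|R_T(z_{r+1})\|\le2$, and Lemma \ref{lem:det} gives $\|R_T(z)\|\le4\cdot2^r$. In both cases
\[
\|R_T(z)-g(z)\|\le\xi+U(z)+20\sum_r2^rU(z_r)^2 .
\]
By \eqref{R1}, each term of the sum has $L^2$ norm at most $C\ell/(N\eta)$. This proves \eqref{R2}.

It remains to prove \eqref{R3}. We use $\ell^2\le C\eta^{-1/2}$ and
\begin{equation}\label{offOmega}
\E1_{\Omega^c}\|R_T-g\|\le2\P(\Omega^c)/\eta\le C/(N\eta).
\end{equation}
If $N\eta<8|T|$, then \eqref{R3} follows from \eqref{crude}, \eqref{R2}, \eqref{offOmega}, and the triangle inequality. Now assume \eqref{range}. We have $\P(\mathcal A^c)^{1/2}\le C\ell/(N\eta)$. By the same three bounds and the Cauchy--Schwarz inequality, the contribution of $\mathcal A^c$ to \eqref{R3} is at most
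\[
\frac{C\ell}{N\eta}\Big(\ell^2+\frac1{\sqrt N\eta}\Big)+\frac C{N\eta}\le\frac{C\ell}{N\eta^{3/2}}.
\]
On $\mathcal A$, write the matrix in \eqref{R3} as
\[
(R_T-w^{-1}-w^{-2}Z_T)+(w^{-2}-g^2)Z_T+g^2(g_N^{(T)}-g_N)+(w^{-1}-g).
\]
The first three terms each contribute at most $C\ell/(N\eta)$. For the first this follows from \eqref{second} and \eqref{first}, for the second from \eqref{wg} and \eqref{first}, and for the third from \eqref{minor}. For the fourth, note that $|g-1/g|^2=|z^2-4|\ge2\eta$. By \eqref{D}, $\Lambda|g-1/g|\le D+\Lambda^2\le2S^2$ on $\mathcal A$. Hence $\E1_{\mathcal A}|w^{-1}-g|\le C\ell/(N\eta^{3/2})$.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:main}}\label{sec:proof}

Parts (iii) and (iv) are trivial for $N<4$, so let $N\ge4$. Let $v\in\C^N$ be a deterministic unit vector supported in a set $T$ with $|T|\le2$. Define
\[
\mu(f)=\langle v,f(X)v\rangle,\qquad\nu=\mu-\msc,\qquad F(z)=\langle v,R(z)v\rangle .
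\]
Then $\mu$ is a probability measure with Stieltjes transform $F$, and $|F-g|\le\|R_T-g\|$. By polarization, $f(X)_{ij}-\delta_{ij}\msc(f)$ is a fixed linear combination of at most four quantities $\nu(f)$ with $T=\{i,j\}$. It therefore suffices to prove all upper bounds for $\nu$.

Let $\xi$, $U$, $\Omega$ be as in Proposition \ref{prop:res}. Let $n$ be the largest integer with $4\cdot2^{-n}\ge1/N$. We first estimate $\nu$ on intervals.

\begin{proposition}\label{prop:int}
If $I\subset[-2,2]$ is an interval of length $h$ and $1/N\le\delta\le h$, then
\begin{equation}\label{I1}
\|1_\Omega\,\nu(1_I-\chi_{I,\delta})\|_{L^2}\le C\ell(\delta)^2\sqrt{\delta/N},\qquad\|1_\Omega\,\nu(I)\|_{L^2}\le C\ell(h)^2\sqrt{h/N}.
\end{equation}
There is an event $\Omega'\subset\Omega$ with $\P(\Omega')\to1$ such that
\begin{equation}\label{I2}
\E1_{\Omega'}\max_{I\in\mathcal D_k}|\nu(I)|\le C2^{-k/10}N^{-1/2},\qquad0\le k\le n .
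\end{equation}
\end{proposition}

\begin{proof}
We use the identity
\begin{equation}\label{contour}
\nu(\chi_{I,\delta})=\frac1{2\pi\ii}\int_{\Gamma_{I,\delta}}(F-g)\,dz
\end{equation}
and the invariance of $|F-g|$ under $z\mapsto\bar z$. Lemma \ref{lem:pl} at height $1/N$ and \eqref{R2} bound the first norm in \eqref{I1} by
\[
\frac{C\ell(1/N)^2}N+C\int_{1/N}^\delta\frac{\ell(\eta)^2}{\sqrt{N\eta}}\,d\eta\le C\int_0^\delta\frac{\ell(\eta)^2}{\sqrt{N\eta}}\,d\eta\le C\ell(\delta)^2\sqrt{\frac\delta N}.
\]
For the second norm take $\delta=h$. The two horizontal sides of $\Gamma_{I,h}$ add at most $Ch\,\ell(h)^2/\sqrt{Nh}$.

Now let $\delta_1=N^{-3/5}$ and
\[
\Omega'=\Omega\cap\{|F(x+\ii\eta)|\le6\text{ for all }|x|\le2,\ \eta\ge\delta_1\}.
\]
On $\Omega\setminus\Omega'$ we have $|F(x_0+\ii\eta_0)|>6$ for some $|x_0|\le2$ and $\delta_1\le\eta_0<1/6$. By the first inequality of \eqref{stielt}, $|F|>6/e>2$ on the square $[x_0,x_0+\eta_0/2]\times[\eta_0,3\eta_0/2]$. Hence $U\ge1/2$ on this square, and
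\[
\int_{\delta_1}^1\int_{-3}^3U(x+\ii\eta)^4\,\frac{dx\,d\eta}{\eta^2}\ge\frac1{144}.
\]
By \eqref{R1}, the expectation of this integral is at most $CN^{-2}\delta_1^{-3}\log^2N$, which tends to $0$. Thus $\P(\Omega')\to1$.

Let $I=[a,a+h)\in\mathcal D_k$ with $k\le n$, and work on $\Omega'$. If $h<\delta_1$, then $\mu(I)\le2\delta_1|\Im F(a+\ii\delta_1)|$, so $|\nu(I)|\le C\delta_1$. If $h\ge\delta_1$, then $|F-g|\le7(\xi+U)$ on the upper half $\Gamma^+$ of $\Gamma_{I,\delta_1}$. Lemma \ref{lem:pl} and \eqref{contour} give
\[
|\nu(I)|\le C\delta_1+Ch\xi+CY_I,\qquad Y_I=\int_{\Gamma^+}U(z)\,|dz| .
\]
By \eqref{R1}, $\|Y_I\|_{L^4}\le C\sqrt{\ell(h)h/N}$. Therefore
\[
\E\max_{I\in\mathcal D_k}Y_I\le\Big(\sum_{I\in\mathcal D_k}\E Y_I^4\Big)^{1/4}\le C\sqrt{k+1}\;2^{-k/4}N^{-1/2}.
\]
Finally, $\delta_1\le h^{1/10}N^{-1/2}$ because $h\ge1/N$. This proves \eqref{I2}.
\end{proof}

Next we treat the real linear span $\mathcal C$ of the functions $\chi_{I,\delta}$, where $I\subset[-2,2]$ and $0<\delta\le|I|$ do not depend on $N$.

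\begin{proposition}\label{prop:smooth}
The first two assertions of Theorem \ref{thm:main}(i) hold with $\mathcal C$ in place of $\mathcal F$. Under \eqref{model} alone, $\sqrt N\,\nu(J)\to0$ in probability.
\end{proposition}

\begin{proof}
Each $f\in\mathcal C$ has the form $f(u)=\int(z-u)^{-1}\lambda(dz)$. Here $\lambda$ is a finite complex measure with compact support in $\{|\Re z|\le2,\ 0<|\Im z|\le4\}$, and $\lambda(d\bar z)=\overline{\lambda(dz)}$. Define the real bounded continuous function
\[
\phi_f(u)=\int\frac{g(z)^2}{z-u}\,\lambda(dz).
\]
Let $p_0=1$, $p_1=u$, $p_2=u^2-1,\dots$ be the orthonormal polynomials of $\msc$. Their generating function and \eqref{geq} give $(z-u)^{-1}=\sum_{r\ge0}g(z)^{r+1}p_r(u)$ on $[-2,2]$. Hence $\msc(fp_r)=\int g^{r+1}d\lambda$ and $\msc(\phi_fp_r)=\msc(fp_{r+2})$. By Parseval's identity,
\begin{equation}\label{phi}
\msc(\phi_f)=\beta(f),\qquad\msc(\phi_{f_1}\phi_{f_2})=d(f_1,f_2).
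\end{equation}

Let $T$ be any index set of fixed cardinality, and let $H=(X_{ab})_{a,b\notin T}$. Integrate \eqref{R3} against $\lambda$, taking adjoints in the lower half-plane. This gives
\begin{equation}\label{lin}
\E\big\|f(X)_T-\msc(f)-\alpha(f)X_T-Q_T[\phi_f(H)]\big\|=O(1/N).
\end{equation}
By \eqref{crude} and \eqref{R3}, $\E|R_{aa}-g|=O(N^{-1/2})$ uniformly in $a$ and on the support of $\lambda$. Using \eqref{minor} for the first limit below, and the semicircle law and \eqref{phi} for the second, we get
\begin{equation}\label{lln}
\frac1N\sum_{a\notin T}|\phi_f(H)_{aa}-\beta(f)|\to0,\qquad\frac1N\Tr\phi_{f_1}(H)\phi_{f_2}(H)\to d(f_1,f_2)
\end{equation}
in probability. Both quantities are bounded, so the limits also hold in $L^1$.

Under the assumptions of Theorem \ref{thm:main}(i), take $T=\{1,\dots,m\}$. A real linear functional of $\Psi_N(f_1),\dots,\Psi_N(f_K)$ has the form $\sum_{i\le j}\Re\sum_lc_{ij}^l\Psi_N(f_l)_{ij}$. The coefficients are real when $i=j$, and always in the real case. By \eqref{lin}, this functional differs by $o(1)$ in probability from
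\[
\sum_{i\le j}\Re\sqrt N\,Q_T[B^{ij}]_{ij},\qquad B^{ij}=\sum_lc_{ij}^l\,\phi_{f_l}(H).
\]
The last expression is independent of $(W_{ij})_{i,j\le m}$. Apply Theorem \ref{thm:qf} with $y^{(i)}=(W_{ai})_{a>m}$ and $B^{ji}=(B^{ij})^*$. Its condition (a) follows from $(A_1)$, and (b) holds because the $\phi_{f_l}$ are bounded. By \eqref{lln}, \eqref{model}, and $(A_2)$, conditions (c) and (d) hold with
\[
a_2(i,j)=\sum_{l,l'}c_{ij}^l\overline{c_{ij}^{l'}}\,d(f_l,f_{l'}),\qquad a_1(i)=\kappa_4(i)\Big(\sum_lc_{ii}^l\beta(f_l)\Big)^2 .
\]
The resulting Gaussian law is that of the same functional of $\mathcal G$. The Cram\'er--Wold device proves the first claim.

Under \eqref{model} alone, \eqref{lin}, \eqref{lln}, and Lemma \ref{lem:qf} give
\[
\limsup_{N\to\infty}\sqrt N\,\E|\nu(f)|\le C\big(|\alpha(f)|+d(f,f)^{1/2}\big),\qquad f\in\mathcal C .
\]
For $f=\chi_{J,\delta}$ the right side tends to $0$ with $\delta$, because $\chi_{J,\delta}\to1$ in $L^2(\msc)$. Together with \eqref{I1}, this proves the second claim.
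\end{proof}

We pass to general $f$ through step functions. Let $a_I$ be the left endpoint of $I$, let $I^+$ be its right half, and put $f^{[k]}=\sum_{I\in\mathcal D_k}f(a_I)1_I$. For $k\le n$,
\[
f-f^{[k]}=f1_{\R\setminus J}+\sum_{l=k}^{n-1}\big(f^{[l+1]}-f^{[l]}\big)+\big(f1_J-f^{[n]}\big).
\]
On $I\in\mathcal D_l$, the difference $f^{[l+1]}-f^{[l]}$ equals $1_{I^+}$ times a number of modulus at most $\osc_If$. Also $\msc(\R\setminus J)=0$ and $\mu(\R\setminus J)=|\nu(J)|$. Therefore
\begin{equation}\label{chain}
\begin{split}
|\nu(f-f^{[k]})|\le{}&\|f\|_\infty|\nu(J)|+\Delta_k(f),\\
\Delta_k(f):={}&\sum_{l=k}^{n-1}\sum_{I\in\mathcal D_l}|\nu(I^+)|\osc_If+\sum_{I\in\mathcal D_n}\big(|\nu(I)|+2\msc(I)\big)\osc_If .
\end{split}
\end{equation}
In the last sum we used only the positivity of $\mu$. This is why no information on scales below $1/N$ is needed. For $I\in\mathcal D_n$ we have $\msc(I)\le C2^{-n/2}N^{-1/2}$. Hence \eqref{I1} gives
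\begin{equation}\label{tail}
\|1_\Omega\Delta_k(f)\|_{L^2}\le\frac C{\sqrt N}\sum_{l\ge k}(l+1)^22^{-l/2}\omega_l(f).
\end{equation}

\begin{proof}[Proof of (iii)]
Take $k=0$, so that $f^{[0]}=f(-2)1_J$. By \eqref{I1}, \eqref{chain}, and \eqref{tail}, $\|1_\Omega\nu(f)\|_{L^2}\le C\|f\|_*/\sqrt N$. On $\Omega^c$, which has probability at most $C/N$, we use $|\nu(f)|\le2\|f\|_\infty$.
\end{proof}

\begin{proof}[Proof of (i)]
For $f\in\mathcal F$ and $\delta\le2^{-k}$, put $f^{[k,\delta]}=\sum_{I\in\mathcal D_k}f(a_I)\chi_{I,\delta}\in\mathcal C$. By \eqref{I1}, \eqref{chain}, \eqref{tail}, and the second claim of Proposition \ref{prop:smooth},
\begin{multline*}
\limsup_{N\to\infty}\E\min\big(1,\sqrt N|\nu(f-f^{[k,\delta]})|\big)\\
\le C\sum_{l\ge k}(l+1)^22^{-l/2}\omega_l(f)+C2^k\|f\|_\infty\ell(\delta)^2\sqrt\delta .
\end{multline*}
The right side tends to $0$ if we let first $\delta\to0$ and then $k\to\infty$. In the same iterated limit $f^{[k,\delta]}\to f$ in $L^2(\msc)$. This follows from Lemma \ref{lem:pl} and
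\[
\msc(|f-f^{[k]}|^2)\le C\|f\|_\infty2^{-k}\omega_k(f).
\]
The functional $\alpha$ and the covariances of $\mathcal G$ are continuous on $L^2(\msc)$. So the standard approximation theorem \cite[Theorem 3.2]{Bi} extends the joint convergence in Proposition \ref{prop:smooth} to any finite family in $\mathcal F$.

By (iii), $\Psi_N(f)$ is bounded in $L^2$. Its limit is centered, so $\E\Psi_N(f)\to0$. Thus $\E f(X)_{ij}-\delta_{ij}\msc(f)=o(N^{-1/2})$, and either centering may be used.
\end{proof}

\begin{proof}[Proof of (ii)]
Since $\mathcal B_1\subset\mathcal B_p$, we may assume $1<p<2$. Let $q=p/(p-1)>2$ and $\gamma=(1-2/q)/10>0$. For $l\le n$,
\[
M_l:=\Big(\sum_{I\in\mathcal D_l}|\nu(I)|^q\Big)^{1/q}\le\Big(\sum_{I\in\mathcal D_l}|\nu(I)|^2\Big)^{1/q}\Big(\max_{I\in\mathcal D_l}|\nu(I)|\Big)^{1-2/q}.
\]
By \eqref{I1}, $\E1_\Omega\sum_{I\in\mathcal D_l}|\nu(I)|^2\le C(l+1)^4/N$. With \eqref{I2} and H\"older's inequality this gives
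\[
\E1_{\Omega'}M_l\le C(l+1)^22^{-\gamma l}N^{-1/2}.
\]
Every $f\in\mathcal B_p$ satisfies $\sum_{I\in\mathcal D_l}(\osc_If)^p\le1$. H\"older's inequality in \eqref{chain} therefore yields, for $k<n$,
\[
\sup_{f\in\mathcal B_p}|\nu(f-f^{[k]})|\le|\nu(J)|+2\sum_{l=k+1}^nM_l+CN^{-1/p}.
\]
Here $N^{-1/p}=o(N^{-1/2})$, and $\sqrt N\nu(J)\to0$ in probability. Moreover, $|\alpha(f-f^{[k]})|\le C2^{-k}\omega_k(f)\le C2^{-k/p}$ on $\mathcal B_p$. Consequently, for every $\epsilon>0$,
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\P^*\Big(\sup_{f\in\mathcal B_p}|\Psi_N(f)-\Psi_N(f^{[k]})|>\epsilon\Big)=0,
\]
where $\P^*$ is outer probability.

For fixed $k$ we have $\Psi_N(f^{[k]})=\sum_{I\in\mathcal D_k}f(a_I)\Psi_N(1_I)$, and the $\Psi_N(1_I)$ are bounded in $L^2$ by (iii). Partition $\mathcal B_p$ into finitely many classes on which each $f(a_I)$ varies by a sufficiently small amount. Then, for large $N$, the oscillation of $\Psi_N$ on every class is as small as we wish, with probability as close to one as we wish. Each $\Psi_N(f)$ is tight by (iii). These two properties are the criterion for asymptotic tightness in \cite[Theorem 1.5.6]{VW}. Asymptotic tightness and the finite-dimensional convergence in (i) imply weak convergence to a tight version of $\mathcal G$ \cite[Theorem 1.5.4]{VW}.
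\end{proof}

\begin{proof}[Proof of (iv)]
Since $\E(X_T+Q_T)=0$, \eqref{R3} gives $|\E F-g|\le C\ell/(N\eta^{3/2})$ on $\mathcal S$. Fix a smooth function $\vartheta$ with $0\le\vartheta\le1$, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. Put
\[
f_0=f\vartheta,\qquad\tilde f(x+\ii y)=\big(f_0(x)+\ii yf_0'(x)\big)\vartheta(y).
\]
Then $|\partial_{\bar z}\tilde f|\le C|y|(|f_0|+|f_0'|+|f_0''|)(x)$. The Helffer--Sj\"ostrand formula reads $\nu(f_0)=-\pi^{-1}\int_\C\partial_{\bar z}\tilde f\,(F-g)\,dx\,dy$. Hence
\begin{align*}
|\E\nu(f\vartheta)|&\le\frac CN\int_0^3\frac{\ell(y)}{\sqrt y}\,dy\int_{-3}^3\big(|f_0|+|f_0'|+|f_0''|\big)\,dx\\
&\le\frac CN\Big(\|f\|_\infty+\int_{-3}^3|f''|\,dx\Big).
\end{align*}
For $f=1$ this gives $\E\mu(1-\vartheta)=-\E\nu(\vartheta)\le C/N$. So for general $f$ we also have $|\E\nu(f(1-\vartheta))|\le C\|f\|_\infty/N$. This completes the proof of Theorem \ref{thm:main}.
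\end{proof}

\section{\bf Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

\begin{proof}[Proof of (i)]
The idea is that any single atom of the spectral measure $\mu(f)=f(X_N)_{11}$ reveals the sign of $W_{11}$. Take $N=n^2$ with an integer $n\ge2$. For $\epsilon=\pm1$, let $A_n^\epsilon$ be the finite set of points that are atoms of $\mu$ for some realization with $W_{11}=\epsilon\pi$. We claim that all the sets $A_n^\epsilon$ are pairwise disjoint.

Let $b=(W_{a1})_{a>1}$ and $W'=(W_{ab})_{a,b>1}$. Both have integer entries. By the Schur complement formula,
\[
R_{11}(z)=\frac{\epsilon n}{\rho(z)-\pi},\qquad\rho(z)=\epsilon\big(nz-b^{t}(nz-W')^{-1}b\big).
\]
Here $\rho$ is a rational function with rational coefficients, and $\rho(z)/z\to\epsilon n$ as $z\to\infty$. An atom $x$ of $\mu$ is a pole of $R_{11}$, so $\rho(x)=\pi$. Since $\pi$ is transcendental, so is $x$. Two rational functions with rational coefficients that agree at a transcendental point are equal. Thus $x$ determines $\rho$, and hence $\epsilon n$. This proves the claim.

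We also need the classical fact that points have zero $\mathcal H_{1/2}$ capacity. Take $\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta(0)=1$, and put $\vartheta_M(x)=M^{-1}\sum_{r=M+1}^{2M}\vartheta(2^rx)$. Then $0\le\vartheta_M\le1$, $\vartheta_M(0)=1$, and $\vartheta_M$ is supported in $(-2^{-M},2^{-M})$. Moreover,
\[
|\hat\vartheta_M(k)|\le CM^{-1}\min\big(1,|k|^{-1},4^M|k|^{-2}\big),
\]
so $\|\vartheta_M\|_{1/2}^2\le C/M$.

We now choose integers $n_1<n_2<\dots$ and functions $\varphi_k\in C_c^\infty(\R)$ by induction. Let $\Phi_k=\sum_{l<k}\varphi_l$. By Theorem \ref{thm:main}(iii), we can take $n_k\ge4^k$ so large that, for $N=n_k^2$,
\[
\P\big(|\Phi_k(X_N)_{11}-\msc(\Phi_k)|>2^{-k-2}\big)\le1/4 .
\]
Put $\varphi_k(x)=2^{-k}\sum_{a\in A_{n_k}^{+1}}\vartheta_M(x-a)$. For $M$ large enough, this function has the following properties:
\begin{itemize}
\item $\|\varphi_k\|_\infty\le2^{-k}$ and $\|\varphi_k\|_{1/2}\le2^{-k}$;
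\item $\varphi_k=2^{-k}$ on $A_{n_k}^{+1}$;
\item $\varphi_k=0$ on $A_{n_k}^{-1}$ and on $A_{n_l}^{\pm1}$ for all $l<k$.
\end{itemize}
Then $f=\sum_k\varphi_k$ is bounded, continuous, and in $\mathcal H_{1/2}$. For $N=n_k^2$,
\[
f(X_N)_{11}=\Phi_k(X_N)_{11}+2^{-k}1_{\{W_{11}=\pi\}} .
\]
Each of the two numbers $\msc(\Phi_k)$ and $\msc(\Phi_k)+2^{-k}$ is therefore within $2^{-k-2}$ of $f(X_N)_{11}$ with probability at least $1/4$. Any constant $c$ is at distance at least $2^{-k-1}$ from one of them. Since $\sqrt N\ge4^k$,
\[
\P\big(\sqrt N\,|f(X_N)_{11}-c|\ge2^{k-2}\big)\ge1/4 .
\]
This rules out tightness.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mathcal N$ be the set of $f\in\mathcal B_2$ that vanish outside a finite set. A tight Gaussian element of $\ell^\infty(\mathcal B_2)$ has paths that are almost surely continuous in its $L^2$ semimetric \cite[Example 1.5.10]{VW}. So a tight version of $\mathcal G$ would vanish identically on $\mathcal N$. Weak convergence would then force $\sup_{f\in\mathcal N}|\Psi_N(f)_{11}|\to0$ in probability.

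However, for each realization of $X_N$, let $f$ be $(2N)^{-1/2}$ times the indicator of its spectrum. Along any partition $f$ has at most $2N$ nonzero increments, so $f\in\mathcal N$. For this function $\Psi_N(f)_{11}=1/\sqrt2$, a contradiction.
\end{proof}

\appendix
\section{\bf Central Limit Theorem for Quadratic Forms}

The following statement combines Theorems A.3 and A.4 of \cite{ORS}. As explained there, it goes back to work of Bai and Yao, of Baik and Silverstein, and of Benaych-Georges, Guionnet, and Ma\"ida.

\begin{theorem}\label{thm:qf}
For each $n$, let $y^{(1)},\dots,y^{(m)}$ be independent random $n$-vectors. Suppose that their coordinates are independent and centered, with variance one and uniformly bounded fourth moments. Suppose also that either all coordinates are real ($\varkappa=2$), or all satisfy $\E(y^{(i)}_a)^2=0$ ($\varkappa=1$). Let $B^{ij}=(B^{ji})^*$, $1\le i,j\le m$, be random $n\times n$ matrices, independent of these vectors and real if $\varkappa=2$. Assume that, as $n\to\infty$:
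\begin{itemize}
\item[(a)] $n^{-1}\sum_a\E\big[(|y_a^{(i)}|^2-1)^2\,1_{\{||y_a^{(i)}|^2-1|>\epsilon\sqrt n\}}\big]\to0$ for every $\epsilon>0$;
\item[(b)] the norms $\|B^{ij}\|$ are bounded by a constant;
\item[(c)] $n^{-1}\Tr(B^{ij})^*B^{ij}$ converges in probability to a number $a_2(i,j)$;
\item[(d)] $n^{-1}\sum_a(\E|y^{(i)}_a|^4-1-\varkappa)(B^{ii}_{aa})^2$ converges in probability to a number $a_1(i)$.
\end{itemize}
Then the variables
\[
n^{-1/2}\big((y^{(i)})^*B^{ij}y^{(j)}-\delta_{ij}\Tr B^{ij}\big),\qquad1\le i\le j\le m,
\]
converge jointly in distribution to independent centered Gaussian variables. For $i=j$ the limit has variance $a_1(i)+\varkappa a_2(i,i)$. For $i<j$ and $\varkappa=2$ it is real with variance $a_2(i,j)$. For $i<j$ and $\varkappa=1$ it has independent real and imaginary parts, each with variance $a_2(i,j)/2$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{BPZ} Z. Bao, G. Pan, W. Zhou, \emph{Universality for a global property of the eigenvectors of Wigner matrices}, arXiv:1211.2507.
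\bibitem{BKY} R. Bauerschmidt, A. Knowles, H.-T. Yau, \emph{Local semicircle law for random regular graphs}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.
\bibitem{CMS} C. Cacciapuoti, A. Maltsev, B. Schlein, \emph{Bounds for the Stieltjes transform and the density of states of Wigner matrices}, Probab. Theory Related Fields 163 (2015).
\bibitem{CES} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, \emph{Functional central limit theorems for Wigner matrices}, arXiv:2012.13218.
\bibitem{Du} R. M. Dudley, \emph{Fr\'echet differentiability, $p$-variation and uniform Donsker classes}, Ann. Probab. 20 (1992).
\bibitem{ES} L. Erd\H{o}s, D. Schr\"oder, \emph{Fluctuations of functions of Wigner matrices}, Electron. Commun. Probab. 21 (2016); arXiv:1610.07084.
\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau, J. Yin, \emph{Universality for generalized Wigner matrices with Bernoulli distribution}, arXiv:1003.3813.
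\bibitem{GNT} F. G\"otze, A. Naumov, A. Tikhomirov, \emph{Local semicircle law under fourth moment condition}, arXiv:1904.08723.
\bibitem{LS} B. Landon, P. Sosoe, \emph{Almost-optimal bulk regularity conditions in the CLT for Wigner matrices}, arXiv:2204.03419.
\bibitem{LP} A. Lytova, L. Pastur, \emph{Fluctuations of matrix elements of regular functions of Gaussian random matrices}, J. Stat. Phys. 134 (2009).
\bibitem{LP2} A. Lytova, L. Pastur, \emph{Non-Gaussian limiting laws for the entries of regular functions of the Wigner matrices}, arXiv:1103.2345.
\bibitem{ORS} S. O'Rourke, D. Renfrew, A. Soshnikov, \emph{On fluctuations of matrix entries of regular functions of Wigner matrices with non-identically distributed entries}, J. Theoret. Probab. 26 (2013); arXiv:1104.1663.
\bibitem{PRS} A. Pizzo, D. Renfrew, A. Soshnikov, \emph{Fluctuations of matrix entries of regular functions of Wigner matrices}, J. Stat. Phys. 146 (2012); arXiv:1103.1170.
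\bibitem{Pl} \AA. Pleijel, \emph{On a theorem by P. Malliavin}, Israel J. Math. 1 (1963).
\bibitem{SW} P. Sosoe, P. Wong, \emph{Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices}, Adv. Math. 249 (2013); arXiv:1210.5666.
\bibitem{VW} A. W. van der Vaart, J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.
\bibitem{XB} N. Xia, Z. Bai, \emph{Convergence rate of eigenvector empirical spectral distribution of large Wigner matrices}, arXiv:1611.06744.
\end{thebibliography}

\end{document}
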